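\documentclass[11pt]{article}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\perf}{perf}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal matching under size priority: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a unimodular Bienaymé--Galton--Watson tree with i.i.d.\ edge weights, a unimodular matching is called optimal if it has the largest density and, subject to this, the largest mean weight. Enriquez, Liu, Ménard and Perchet proved that such a matching exists, is unique in law, and is produced by lexicographic message passing.

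We give a short, self-contained proof of their theorem. The messages yield a solution of the dual linear program. This shows that their matching is optimal, and confines every optimal matching to a fixed union of disjoint paths. Resampling the branches at a single vertex shows that these paths are finite, and uniqueness follows. The weights need not have a density on any interval. As a by-product, we also remove the fixed point assumption on the offspring law from the existence and uniqueness statement.
\end{abstract}

\paragraph{Mathematics Subject Classification:} 05C70, 05C80, 60C05, 60J80.

\tableofcontents

\section{Introduction and main results}

A matching of a graph is a set of edges no two of which share an endpoint. The size of the largest matchings of sparse random graphs is well understood: Karp and Sipser~\cite{KS} found its asymptotics for Erd\H{o}s--Rényi graphs, and Bordenave, Lelarge and Salez~\cite{BLS} for locally convergent sequences. Such graphs typically have many largest matchings. A natural way to select one is to give the edges independent random weights and keep the heaviest.

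Matchings that maximise the weight alone were studied on Bienaymé--Galton--Watson trees by Enriquez, Liu, Ménard and Perchet~\cite{ELMP1}, who extended the objective method of Aldous~\cite{Aldous}. See Kang and Liu~\cite{KL} for correlation decay in that setting. In~\cite{ELMP2}, Enriquez, Liu, Ménard and Perchet turn to the problem in which size comes first. They show that on the limiting tree its solution is unique in law, and they describe it by message passing. Our purpose is to give a simpler proof of that theorem.

\subsection{Optimal unimodular matchings}

Let $\pi$ be a law on the non-negative integers with finite positive mean and generating function $\phi$. Let $\hat\pi$ be the law with generating function $\hat\phi=\phi'/\phi'(1)$, and set
\[
f(t)=\hat\phi(1-t),\qquad t\in[0,1].
\]
In the unimodular Bienaymé--Galton--Watson (UBGW) tree $(\T,o)$, the number of children has law $\pi$ at the root $o$ and law $\hat\pi$ at the other vertices, all independently. The edges carry i.i.d.\ weights $w(e)$ with an integrable law $\omega$.

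Throughout, $\R^2$ is ordered \emph{lexicographically}, and $0$ also denotes $(0,0)$. This order is total and compatible with addition. A unimodular matching $\M$ of $(\T,o,w)$, as defined in Section~\ref{sec:unimod}, is \emph{optimal} if it maximises
\begin{equation}\label{eq:perf}
\perf(\M)=\E\Big[\sum_{v\sim o}\big(1,w(o,v)\big)\,\one_{\{o,v\}\in\M}\Big]\in\R^2 .
\end{equation}
Given $k>0$, put $W(e)=(k,w(e))$. The law $\zeta$ of the messages will be a solution on $\R^2$ of
\begin{equation}\label{eq:RDE}
Z\overset{\text{law}}{=}\max\big(0,\,W_1-Z_1,\dots,W_N-Z_N\big).
\end{equation}
Here $N\sim\hat\pi$, $W_i=(k,w_i)$ with $w_i\sim\omega$, and $Z,Z_i\sim\zeta$, all independent.

\begin{theorem}\label{thm:main}
Assume that $\pi$ and $\omega$ have finite expectation, that $\omega$ is atomless, and that $f\circ f$ has finitely many fixed points in $[0,1]$.
\begin{enumerate}
\item For some integer $k\ge1$, equation~\eqref{eq:RDE} has a solution on $\{0,\dots,k\}\times\R$.
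\item For every such solution $\zeta$, the matching $\M_\zeta$ of Proposition~\ref{prop:construction} is optimal.
\item There is a measurable function of the weighted tree to which every optimal matching is almost surely equal. In particular, the optimal matching is unique in law, and its law is that of $\M_\zeta$.
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of~\cite{ELMP2}, including the description by messages in Proposition~4.1 there (Remark~\ref{rem:levels} compares the conventions). The only change in the hypotheses is that $\omega$ need not have a density on an interval. The almost sure form of uniqueness corresponds to Proposition~4.6 of~\cite{ELMP2}.

With a few more lines, the same proof covers the offspring laws excluded in~\cite{ELMP2}, such as the geometric laws of Remark~1 there.

\begin{theorem}\label{thm:general}
If $\pi$ and $\omega$ have finite expectation and $\omega$ is atomless, then an optimal matching exists and is unique in law.
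\end{theorem}

\subsection{The approach: vertex potentials and resampling}

In~\cite{ELMP2}, optimality is proved by adding self-loops and comparing two matchings along alternating paths. Uniqueness is proved by following an infinite alternating path, conditioning on its whole past, and analysing the support of the message law, which is where the density is used. We replace these steps by two observations.

First, the messages tell each vertex what its neighbours offer it, and the average of its two best offers solves the dual of the matching linear program. One inequality then proves optimality, and shows that an optimal matching can only use edges that are among the two best at both ends. These \emph{tight} edges form disjoint paths.

Second, a two-sided infinite tight path can be cut at one vertex, by resampling the branches there, without disturbing one of its halves. That would leave a one-sided infinite path, which unimodularity forbids. So the tight paths are finite, and a finite path has at most one perfect matching.

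Several ingredients come from earlier work. On finite graphs, the passage from messages to a dual solution is known: see Kanoria~\cite[Section~2.1]{Kanoria} and Bayati, Borgs, Chayes, Kanoria and Montanari~\cite{BBCKM}. The restriction to best and second best edges already appears in~\cite{Aldous}, and again in~\cite{ELMP1,ELMP2}. Producing a forbidden configuration by a local change is a standard device in percolation, in the spirit of Burton and Keane~\cite{BK}. Our solution of~\eqref{eq:RDE} follows the renormalisation of~\cite[Lemma~4.2]{ELMP2}, with all levels extracted at once. No result of these papers is used in the proofs.

\subsection{Organisation of the paper}

Section~\ref{sec:unimod} collects the facts we need on unimodularity. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:related}, which is not needed for that proof, contains the proof of Theorem~\ref{thm:general} and an application to finite graphs.

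\section{Unimodular matched trees}\label{sec:unimod}

A random rooted tree $(\T,o)$, possibly with marks on its oriented edges, is \emph{unimodular} if
\begin{equation}\label{eq:MTP}
\E\sum_{v}F(\T,o,v)=\E\sum_{v}F(\T,v,o)
\end{equation}
for every measurable function $F\ge0$ of doubly rooted marked trees. A \emph{unimodular matching} is a unimodular tree $(\T,o,w,\M)$ in which $(\T,o,w)$ is the weighted UBGW tree and $\M$ is a matching. The \emph{edge-rooted} law $\hat\P$ of a marked UBGW tree is defined by
\[
\hat\E[F]=\frac1{\phi'(1)}\,\E\sum_{v\sim o}F(\T,o,v).
\]
We use two standard facts~\cite[Proposition~2.2 and Lemma~2.3]{AL}.
\begin{itemize}
\item The tree is unimodular if and only if $\hat\P$ is invariant under reversal of the root edge.
\item In a unimodular tree, a property that holds almost surely at the root holds almost surely at all vertices. Hence a property that holds $\hat\P$-almost surely at the root edge holds almost surely at all oriented edges.
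\end{itemize}

A \emph{fractional matching} is a measurable function $x(u,v)\in[0,1]$ of the weighted tree rooted at an oriented edge $(u,v)$ such that, almost surely, $x$ is symmetric and $\sum_{v\sim o}x(o,v)\le1$. Its performance is given by~\eqref{eq:perf} with $x(o,v)$ in place of the indicator. For a unimodular matching $\M$, let $x_\M$ be the $\hat\P$-conditional probability that the root edge belongs to $\M$, given the edge-rooted weighted tree.

\begin{lemma}\label{lem:fractional}
The function $x_\M$ is a fractional matching, and $\perf(x_\M)=\perf(\M)$. If $x_\M\in\{0,1\}$ almost surely, then $\M=\{e:x_\M(e)=1\}$ almost surely.
\end{lemma}

\begin{proof}
Symmetry follows from the invariance of $\hat\P$ under reversal. For every $\hat\P$-integrable function $F$ of the edge-rooted weighted tree,
\[
\E\sum_{v\sim o}F(o,v)\,x_\M(o,v)=\E\sum_{v\sim o}F(o,v)\,\one_{\{o,v\}\in\M}.
\]
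Taking for $F$ the indicator of $\{\sum_{u\sim o}x_\M(o,u)>1\}$ shows that this event is null. Taking $F=(1,w)$ gives the performance. Finally, a conditional probability with values in $\{0,1\}$ is almost surely the indicator of its event.
\end{proof}

\section{The optimal matching on UBGW trees}\label{sec:proof}

\subsection{Constructing the messages and the matching}

We first solve~\eqref{eq:RDE}, by letting $n\to\infty$ in the real equation with weights $n+w$.

\begin{prop}\label{prop:existence}
Under the assumptions of Theorem~\ref{thm:main}, equation~\eqref{eq:RDE} has a solution on $\{0,\dots,k\}\times\R$ for some integer $k\ge1$.
\end{prop}

\begin{proof}
\emph{The real equation.} Fix $n\ge1$. The map sending the common law of the $Z_i$ to the law of $\max(0,n+w_1-Z_1,\dots,n+w_N-Z_N)$ is weakly continuous. It preserves the compact convex set of laws on $[0,\infty)$ that are stochastically dominated by $n+\max(0,w_1,\dots,w_N)$. By the Schauder--Tychonoff theorem it has a fixed point in this set. Since $w\sim\omega$ is atomless, the distribution function $H_n$ of this fixed point satisfies
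\begin{equation}\label{eq:Hn}
H_n(t)=\one_{t\ge0}\,f\big(\E H_n(n+w-t)\big).
\end{equation}

\emph{Choice of the levels.} Let $A$ consist of $0$, $1$ and the fixed points of $f\circ f$. For each component $I$ of $[0,1]\setminus A$, let $s_I$ be its midpoint and let $c^I_n=\min\{t:H_n(t)\ge s_I\}$. By the domination above, $0\le c_n^I\le n+O(1)$.

Consider the finitely many sequences $0$, $n$, $c^I_n$ and $n-c^I_n$. Pass to a subsequence along which all their differences converge in $[-\infty,\infty]$, and call two of them equivalent if their difference stays bounded. Number the classes $0,\dots,k$ in increasing order. The sequence $0$ lies in class $0$, the sequence $n$ lies in class $k\ge1$, and $c\mapsto n-c$ maps class $j$ to class $k-j$. Pick a sequence $c_{j,n}$ in each class $j$, with $c_{0,n}=0$ and $c_{k,n}=n$. Replacing $c_{j,n}$ by $(c_{j,n}+n-c_{k-j,n})/2$ changes it by a bounded amount, so we may assume that $c_{j,n}+c_{k-j,n}=n$.

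\emph{The limit.} By Helly's theorem, along a further subsequence $H_n(c_{j,n}+t)$ converges to some $h_j(t)$ for all $j$ and $t$. Dominated convergence in~\eqref{eq:Hn} gives
\begin{equation}\label{eq:system}
h_j(t)=\one_{(j,t)\ge0}\,f\big(\E h_{k-j}(w-t)\big).
\end{equation}
The expectation is continuous in $t$, because $h_{k-j}$ is monotone and $w$ is atomless. So $h_j$ is right-continuous. The intervals $J_j=[h_j(-\infty),h_j(+\infty)]$ have disjoint interiors and are in increasing order, since $c_{j',n}-c_{j,n}\to\infty$ for $j<j'$.

Letting $t\to\pm\infty$ in~\eqref{eq:system} shows that $h_j(\pm\infty)$ is either $0$ or $f(h_{k-j}(\mp\infty))$. Applying this twice, $h_j(\pm\infty)$ is $0$, or $f(0)=1$, or a fixed point of $f\circ f$. Thus the endpoints of $J_j$ lie in $A$. If $c^I_n$ is in class $j$, then $J_j$ contains $s_I$, hence all of $I$. Therefore the $J_j$ cover $[0,1]\setminus A$, and there is a probability law $\zeta$ on $\{0,\dots,k\}\times\R$ with
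\[
\zeta\{z:z\le(j,t)\}=h_j(t).
\]
For this law, $\P(W_1-Z_1\le(j,t))=1-\E h_{k-j}(w-t)$. So~\eqref{eq:system} says exactly that the two sides of~\eqref{eq:RDE} have the same distribution function.
\end{proof}

\begin{remark}\label{rem:levels}
In~\cite{ELMP2}, the message law is specified by system~\eqref{eq:system}, or for some leafless trees by its variant without the indicator, and each level $j$ is required to have positive mass. This is only a matter of labelling. A solution of the variant becomes a solution of~\eqref{eq:system} when an empty level is added at each end. Conversely, outside the trivial case $N\equiv0$, equation~\eqref{eq:RDE} shows that level $k-j$ has positive mass whenever level $j$ does. So the empty levels can be deleted without disturbing the order or the reflection $j\mapsto k-j$. What remains solves~\eqref{eq:system} if level $0$ had positive mass, and the variant otherwise. The matching defined below is unchanged.
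\end{remark}

For the rest of this section, $k>0$ and $\zeta$ is \emph{any} solution of~\eqref{eq:RDE} on $\R^2$. Let $\nu$ be the law of $W_1-Z_1$. Apart from the integrability of $\pi$ and $\omega$, we shall only use that
\begin{equation}\label{eq:H}
\nu\text{ has no atom, and }\hat\phi\text{ is not the identity.}\tag{H}
\end{equation}
This holds in the setting of Theorem~\ref{thm:main}: $w_1$ is atomless and independent of $Z_1$, and if $\hat\phi$ were the identity, then $f\circ f$ would be too.

\begin{prop}\label{prop:construction}
There is a unimodular tree $(\T,o,w,Z)$, where $(\T,o,w)$ is the weighted UBGW tree, whose messages $Z(u,v)$ have law $\zeta$ at the root edge under $\hat\P$ and satisfy
\begin{equation}\label{eq:recursion}
Z(u,v)=\max\Big(0,\max_{u'\sim v,\ u'\ne u}X(v,u')\Big),\qquad\text{where}\quad X(v,u')=W(v,u')-Z(v,u').
\end{equation}
Call $X(v,u)$ the \emph{offer} that $v$ receives from $u$. The rule
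\begin{equation}\label{eq:rule}
\{u,v\}\in\M_\zeta\iff Z(u,v)+Z(v,u)<W(u,v)
\end{equation}
defines a unimodular matching. A vertex is matched if and only if it receives a positive offer, and it is then matched to the neighbour that makes the largest one.
\end{prop}

\begin{proof}
We use the standard construction of recursive tree processes~\cite{AB}. Take a weighted Bienaymé--Galton--Watson tree with offspring law $\hat\pi$. Give i.i.d.\ values of law $\zeta$ to the vertices of generation $r$. Compute the values of earlier generations by $Z_v=\max(0,\max_c(W(v,c)-Z_c))$, where $c$ ranges over the children of $v$. By~\eqref{eq:RDE} these laws are consistent as $r$ grows, so Kolmogorov's theorem gives values on the whole tree. We call the result a \emph{branch}. By construction, a branch consists of a root joined to $N$ independent branches by edges with independent weights, and the value of its root has law $\zeta$.

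Now join $o$ in the same way to a $\pi$-distributed number of independent branches. Set $Z(u,v)=Z_v$ when $v$ is a child of $u$. Define the remaining messages by~\eqref{eq:recursion}, by induction on the distance to $o$. Under $\hat\P$, the vertex $o$ has a $\hat\pi$-distributed number of neighbours besides the other end of the root edge. This gives the following description.
\begin{quote}
Under $\hat\P$, the tree consists of two independent branches, rooted at the ends $u,v$ of the root edge, which has an independent weight. We have $Z(u,v)=Z_v$ and $Z(v,u)=Z_u$, and all messages are determined by these data through~\eqref{eq:recursion}.
\end{quote}
This description is symmetric in $u$ and $v$, which proves unimodularity.

Given the degree of $o$, the offers it receives are i.i.d.\ with the atomless law $\nu$. So almost surely, at every vertex, the offers are distinct and non-zero. Condition~\eqref{eq:rule} can be written $X(v,u)>Z(u,v)$. By~\eqref{eq:recursion}, this says that $X(v,u)$ is positive and is the largest offer at $v$. The remaining claims follow.
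\end{proof}

\subsection{Adding vertex potentials}

List the offers at $v$ together with two copies of $0$, and let $a(v)\ge b(v)$ be the two largest entries of the list. Define the \emph{potential}
\[
y(v)=\frac{a(v)+b(v)}2\ge0 .
\]
It is positive exactly when $v$ is matched by $\M_\zeta$. Say that $v$ \emph{shortlists} its neighbour $u$ if $X(v,u)\ge b(v)$, that is, if this offer is positive and is one of the two largest at $v$. An edge is \emph{tight} if each of its ends shortlists the other.

Three properties are immediate. The edges of $\M_\zeta$ are tight. Both ends of a tight edge are matched by $\M_\zeta$. Each vertex lies on at most two tight edges, so the components of the graph of tight edges are paths.

\begin{lemma}\label{lem:dual}
Every edge satisfies $y(u)+y(v)\ge W(u,v)$, with equality if and only if it is tight.
\end{lemma}

\begin{proof}
By~\eqref{eq:recursion}, $Z(u,v)$ equals $b(v)$ if $X(v,u)=a(v)$, and equals $a(v)$ otherwise. In both cases
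\[
2y(v)=Z(u,v)+\max\big(X(v,u),b(v)\big)\ge Z(u,v)+W(u,v)-Z(v,u),
\]
with equality if and only if $v$ shortlists $u$. Add the same inequality with $u$ and $v$ exchanged.
\end{proof}

\subsection{Optimality}

\begin{prop}\label{prop:optimality}
Every fractional matching $x$ satisfies $\perf(x)\le\perf(\M_\zeta)$. If equality holds, then almost surely $x$ vanishes on the edges that are not tight, and sums to $1$ at every vertex matched by $\M_\zeta$.
\end{prop}

The potentials need not be integrable, so we use the following form of~\cite[Lemma~8.1]{ELMP2}, which has a two-line proof.

\begin{lemma}\label{lem:cancel}
Let $Y,Y'$ be real random variables with the same law. If $Y-Y'=S-D$ with $S\ge0$ and $D$ integrable, then $\E S=\E D$.
\end{lemma}

\begin{proof}
Since $Y$ and $Y'$ have the same law, $\P(Y'\le t<Y)=\P(Y\le t<Y')$ for all $t$. Integrating over $t$ gives $\E(Y-Y')^+=\E(Y-Y')^-\le\E|D|<\infty$, so $Y-Y'$ has mean zero.
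\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimality}]
As $x$ is a function of the weighted tree, it is defined on the tree of Proposition~\ref{prop:construction}. Given that tree and its messages, let $p$ be the neighbour $v$ of $o$ with probability $x(o,v)$, and let $p=o$ with the remaining probability. By~\eqref{eq:MTP} and the symmetry of $x$, for every Borel set $C\subset\R^2$,
\[
\E\sum_{v\sim o}x(o,v)\,\one_{y(v)\in C}=\E\sum_{v\sim o}x(o,v)\,\one_{y(o)\in C}.
\]
Hence $y(p)$ has the same law as $y(o)$. Let $q$ be the partner of $o$ in $\M_\zeta$, with $q=o$ if there is none. For the same reason, $y(q)$ has the law of $y(o)$.

Set $W(o,o)=0$. Lemma~\ref{lem:dual} and the properties of $y$ give
\[
y(o)+y(q)=W(o,q)\qquad\text{and}\qquad S:=y(o)+y(p)-W(o,p)\ge0 .
\]
Therefore
\[
y(p)-y(q)=S-D,\qquad\text{where}\quad D=W(o,q)-W(o,p).
\]
The variable $D$ is integrable because $\pi$ and $\omega$ are. Its mean is $\perf(\M_\zeta)-\perf(x)$ with the first coordinate multiplied by $k>0$.

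Write $S=(S_1,S_2)$ and $D=(D_1,D_2)$. Since $S_1\ge0$, Lemma~\ref{lem:cancel} gives $\E D_1=\E S_1\ge0$. If $\E D_1=0$, then $S_1=0$ almost surely. In that case $S_2\ge0$, and the lemma gives $\E D_2=\E S_2\ge0$. Thus $\E D\ge0$, with equality only if $S=0$ almost surely. Finally, $S=0$ means that either $\{o,p\}$ is a tight edge, or $p=o$ and $o$ is not matched by $\M_\zeta$. This gives the last assertion at the root, hence at every vertex.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:uniqueness}
If a fractional matching $x$ satisfies $\perf(x)=\perf(\M_\zeta)$, then almost surely $x(e)=\one_{e\in\M_\zeta}$ for every edge $e$.
\end{prop}

This rests on the following lemma, which we prove just after.

\begin{lemma}\label{lem:finite}
Almost surely, every component of the graph of tight edges is finite.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:uniqueness}]
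By Proposition~\ref{prop:optimality}, both $x$ and the indicator of $\M_\zeta$ vanish off the tight edges and sum to $1$ at each end of a tight edge. By Lemma~\ref{lem:finite}, the tight edges form finite paths. Reading such a path from one end, both functions must take the values $1,0,1,\dots$ in turn.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
If $\P(N\ge2)=0$, then $\P(N=0)>0$ by~\eqref{eq:H}, and $\T$ is almost surely finite. Assume from now on that $\P(N\ge2)>0$.

Almost surely, no tight component is a one-sided infinite path. Indeed, let each vertex of such a component send a unit mass to its endpoint. Every vertex sends mass at most $1$, while endpoints receive infinite mass, so by~\eqref{eq:MTP} there are no such endpoints.

It remains to exclude two-sided infinite paths. Call an oriented edge $(u,v)$ \emph{bad} if
\begin{enumerate}
\item[(a)] $u$ shortlists $v$, and some infinite path of tight edges starts at $u$ and avoids $v$;
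\item[(b)] $0<X(v,u)<Z(u,v)$.
\end{enumerate}
A two-sided infinite tight path contains a bad edge: take any vertex $v$ on it, and let $u$ be the one of its two neighbours on the path that makes the smaller offer. So it suffices to show that the root edge $(u,v)$ is $\hat\P$-almost surely not bad.

Let $\mathcal F$ be generated by the branch at $u$ and the weight $w(u,v)$. Let $X_1,\dots,X_N$ be the offers that $v$ receives from its neighbours other than $u$. The family $(N,X_1,\dots,X_N)$ is independent of $\mathcal F$, and given $N$ the $X_i$ are i.i.d.\ with law $\nu$. The offer $X(v,u)$ is $\mathcal F$-measurable. By~\eqref{eq:recursion}, all offers received on the side of $u$ are determined by $\mathcal F$ and the single message
\[
Z(u,v)=\max(0,X_1,\dots,X_N).
\]
Hence $(u,v)$ is bad if and only if $Z(u,v)\in B$, for a Borel set $B\subset\R^2$ determined by $\mathcal F$. By~(b), every $z\in B$ satisfies $z>X(v,u)>0$.

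Suppose that $(u,v)$ is bad with positive probability. As $0\notin B$, badness requires some $X_i$ to lie in $B$, so $\nu(B)>0$ with positive probability. By independence, the event
\[
\{N\ge2\ \text{ and }\ X_1,\dots,X_N\in B\}
\]
then has positive probability. On this event $Z(u,v)\in B$, so $(u,v)$ is bad. But $v$ receives two offers larger than $X(v,u)$, so the edge $\{u,v\}$ is not tight. By~(a), $u$ shortlists only $v$ and the next vertex of an infinite tight path. The tight component of $u$ is therefore a one-sided infinite path, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

The first item is Proposition~\ref{prop:existence}. For every unimodular matching $\M$, Lemma~\ref{lem:fractional} and Proposition~\ref{prop:optimality} give
\[
\perf(\M)=\perf(x_\M)\le\perf(\M_\zeta),
\]
which is the second item. If $\M$ is optimal, Proposition~\ref{prop:uniqueness} shows that on the tree with messages, $x_\M$ is almost surely the indicator of $\M_\zeta$. So the function $x_\M$ takes values in $\{0,1\}$ and, up to null sets, is the same for all optimal $\M$. By Lemma~\ref{lem:fractional}, $\M=\{e:x_\M(e)=1\}$ almost surely. This is the third item. \qed

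\section{Related results}\label{sec:related}

\subsection{Removing the assumption on fixed points}

The argument of Section~\ref{sec:conclusion} applies to any solution of~\eqref{eq:RDE} satisfying~\eqref{eq:H}. We show that a suitable solution can be found unless the tree is a line.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\hat\phi$ is constant, Theorem~\ref{thm:main} applies. Otherwise $f$ maps $(0,1)$ into itself and $f\circ f$ is analytic there. So either $f\circ f$ has countably many fixed points, or it is the identity.

\emph{Countably many fixed points.} Run the proof of Proposition~\ref{prop:existence} with diagonal extractions. The classes now form a countable ordered set $\{j_1,j_2,\dots\}$, with distinct extreme elements $j_{\min}$, $j_{\max}$ and an order-reversing involution $j\mapsto j^*$. Put $\lambda(j)=\sum_{r:\,j_r<j}2^{-r}$, and give class $j$ the real label $\lambda(j_{\max})+\lambda(j)-\lambda(j^*)$. The labels are strictly increasing, the smallest is $0$, and those of $j$ and $j^*$ add up to $k=2\lambda(j_{\max})>0$. The rest of the proof is unchanged, since $A$ has Lebesgue measure zero. The resulting solution satisfies~\eqref{eq:H}.

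\emph{$f\circ f$ is the identity, but $\hat\phi$ is not.} (Such laws also arise for minimax recursions; see~\cite{MS}.) Then $g(s)=(1+s-f(s))/2$ is an increasing homeomorphism of $[0,1]$ with $g\circ f=1-g$. Its inverse $h$ satisfies $h(t)=f(h(1-t))$. Hence, for $U$ uniform on $[0,1]$, the law of $(g(U),0)$ solves~\eqref{eq:RDE} with $k=1$ and \emph{all weights equal to zero}. It satisfies~\eqref{eq:H}, because $g(U)$ is atomless. So all unimodular matchings of maximal density are equal to one measurable function of the unweighted tree. Whatever the weights, this is the only optimal matching.

\emph{$\hat\phi$ is the identity.} The tree is an isolated vertex or a two-sided infinite line. On the line, choosing one of the two perfect matchings by an independent fair coin is unimodular, so matchings of maximal density are perfect. For any such $\M$, the values of $x_\M$ on adjacent edges add up to $1$. Thus $x_\M$ is invariant under shifting the i.i.d.\ weights by two steps. By ergodicity it is constant, hence equal to $1/2$. So the fair coin gives the only law of maximal density.
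\end{proof}

\subsection{Finite graphs}

Since the optimal matching $\M_{\mathrm{opt}}$ of Theorem~\ref{thm:main} is a function of the weighted tree, it transfers directly to finite graphs. The next statement corresponds to~\cite[Theorem~1.2]{ELMP2}. The hypothesis on the number of edges made there is not needed in the first part, and is replaced by a first moment bound in the second.

\begin{coro}
Under the assumptions of Theorem~\ref{thm:main}, let $(G_n,o_n)$ be uniformly rooted finite random graphs converging locally in law to $(\T,o)$. Give their edges i.i.d.\ weights of law $\omega$.
\begin{enumerate}
\item There are matchings $M_n$ of $G_n$ such that $(G_n,o_n,w,M_n)$ converges locally in law to $(\T,o,w,\M_{\mathrm{opt}})$ and $\perf(M_n)\to\perf(\M_{\mathrm{opt}})$.
\item If $\sup_n\E\deg(o_n)<\infty$, then for any matchings $M_n$ of $G_n$, every limit point of $\perf(M_n)$ is at most $\perf(\M_{\mathrm{opt}})$.
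\end{enumerate}
\end{coro}

\begin{proof}
Let $x_r$ be a symmetric version of the $\hat\P$-conditional probability that the root edge lies in $\M_{\mathrm{opt}}$, given its weighted $r$-neighbourhood. Set $x_r=0$ on neighbourhoods that are not trees. In any weighted graph, let $M^r$ consist of the edges $e$ such that $|w(e)|\le r$, $x_r(e)>1/2$, and $x_r(e')\le1/2$ for all edges $e'$ adjacent to $e$. This is a matching defined by a local rule.

On $\T$, martingale convergence shows that $M^r\to\M_{\mathrm{opt}}$ on every edge almost surely, and the performances converge by dominated convergence. For fixed $r$, the weighted balls of $G_n$ converge in total variation to those of $\T$. So $M^r$ on $G_n$ converges to $M^r$ on $\T$, locally in law and in performance. Letting $r=r_n\to\infty$ slowly enough proves the first part.

In the second part, the sequence $(G_n,o_n,w,M_n)$ is tight, and its limit points are unimodular matchings of $(\T,o,w)$. Performances pass to the limit by uniform integrability, since
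\[
\E\sum_{v\sim o_n}|w(o_n,v)|\,\one_{|w(o_n,v)|>R}=\E[\deg(o_n)]\;\E\big[|w|\,\one_{|w|>R}\big].\qedhere
\]
\end{proof}

\end{document}
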